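\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newenvironment{proofsketch}{\noindent{\sc Proof Outline:}}{\hfill\IEEEQEDopen\medskip}
\newcommand{\Aw}{A_{\mathrm{wires}}}
\newcommand{\Pt}{P_{\mathrm{total}}}
\newcommand{\Pm}{P_{\mathrm{total,min}}}
\newcommand{\Pd}{P_{\mathrm{Dec}}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\Nb}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\title{The Order of the Total Power Capacity of Regular-LDPC Codes in the Wire Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ganesan, Grover, Rabaey, and Goldsmith asked how fast the total (transmit + decoding)
power of regular-LDPC codes must grow with $L=\log(1/P_e)$, where $P_e$ is the bit-error
probability and decoding power is proportional to wiring area. This paper determines the
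order exactly. For any fixed degrees $d_c>d_v\ge3$, the minimum total power is
$\Theta(L^{2/3})$. If the degrees are chosen freely subject to a rate of at least $R$,
and uncoded transmission is permitted, it is
\[
\Theta\Big(\min\Big\{L,\ L^{8/13}+\big(\phi(R)L\big)^{2/3}\Big\}\Big),
\qquad \phi(R)=\frac{R}{1-R}\log^2\frac{2}{1-R},
\]
uniformly over $0\le R<1$. The converses hold for every decoding rule. They rest on lower
bounds on the wiring area of a Tanner graph in terms of rate and minimum distance. The
upper bounds are attained by message-passing decoders. The result for fixed degrees
raises the earlier lower bound when $d_c-1<(d_v-1)^3$ and corrects it when
$d_c-1>(d_v-1)^3$.
\end{abstract}

\section{Introduction}
Over a short link, the circuit that decodes a code can draw more power than the
transmitter that sends it. The natural capacity question then concerns their sum: given a
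budget of \emph{total} power and a target error probability, how high can the rate be?

Ganesan, Grover, Rabaey, and Goldsmith~\cite{GGRG} studied this question for
$(d_v,d_c)$-regular LDPC codes. In their Wire Model the decoder is a layout of the Tanner
graph, and its power is proportional to the area of its wires. Write
\[
L=\log\frac1{P_e},\qquad \rho=\frac{\log(d_c-1)}{\log(d_v-1)}.
\]
Their main lower bound on total power~\cite[Theorem~3]{GGRG} is
$\Omega(L^{(1+\rho)/(3+\rho)})$, and their best upper bound is about $L^{0.98}$. They left
open whether Tanner graphs with subquadratic wiring area could do substantially better.

We close this gap, first for fixed degrees and then over all degrees and rates.
\begin{enumerate}
\item For all fixed $d_c>d_v\ge3$, the minimum total power is $\Theta(L^{2/3})$. At a
fixed transmit power above the sum-product threshold it is $\Theta(L^2)$
(Theorem~\ref{thm:fixed}).
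\item The formula in the abstract holds with constants that do not depend on the rate
(Theorem~\ref{thm:main}). Inverting it gives the total power capacity up to a constant
factor in the power. Even with growing degrees and vanishing rate, the best exponent of a
regular code is $8/13$.
\item Every layout of every Tanner graph of a code with length $n$, rate $R$, and distance
$d\ge3$ has wiring area $\Omega(R^2nd)$ and $\Omega(\phi(R)^2d^2)$
(Theorem~\ref{thm:area}). In particular, no asymptotically good family has layouts of
subquadratic area.
\item A decoder that stops at the number of iterations allowed by the girth, as the
constructions of~\cite{GGRG} do, has an exponent larger than $4/5$
(Theorem~\ref{thm:indep}). Further iterations therefore improve the order of total power,
which answers a question in~\cite[Section~VII]{GGRG}.
\end{enumerate}

Area--time lower bounds for general decoding circuits go back to El Gamal, Greene, and
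Pang~\cite{EGP} and were developed in~\cite{GGS,BKtrade}. Blake~\cite{Blake} matches them
up to polylogarithmic factors by routing expander codes on a mesh. Those bounds allow area
to be traded for time, whereas ours do not involve time. For layouts of Tanner graphs,
Blake and Kschischang~\cite{BKldpc} proved quadratic area for almost all members of
suitable ensembles, which leaves room for exceptional codes. The work closest to our
converse concerns geometrically local codes. Bravyi, Poulin, and Terhal~\cite{BPT} bound
the dimension of a code by cutting it into pieces smaller than its distance.
Baspin~\cite{Baspin} uses this idea to find expanding subgraphs. For bounded degrees and
constant rate, his result yields area $\Omega(nd)$ up to polylogarithmic factors. We use
the same idea, together with the recursive bisection and vertex splitting of Pach,
Spencer, and T\'oth~\cite{PST}. On the achievability side, we build on the expander
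arguments of Sipser and Spielman~\cite{SS} and Burshtein and Miller~\cite{BM}. The two
ends of the rate range need additional arguments: a count of syndromes at high rate, and a
regular Tanner graph for a concatenated code at low rate.

Our results are asymptotic, and we make no attempt to optimize their constants. They
concern decoders with one wire for each edge of the Tanner graph, so they do not cover
architectures that share wires. When degrees vary, we keep the symbol rate and the power
per unit of wire area fixed.

Section~\ref{sec:model} gives the models, and Section~\ref{sec:prelim} collects the tools.
Section~\ref{sec:wire} bounds wiring area and then minimizes total power.
Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{System and VLSI models}\label{sec:model}
Logarithms are natural, and statements about power are for all sufficiently large $L$.
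Implied constants may depend on the parameters $\eta,\lambda,\xi_{\mathrm{wire}}$ below.
They depend on $d_v$ and $d_c$ only where the degrees are declared fixed.

\subsection{Channel and codes}
A Tanner graph $G=(V,E)$ is simple and has no isolated nodes. Its binary linear code has
length $n$, dimension $k\ge1$, rate $k/n$, and minimum distance $d$. In a
$(d_v,d_c)$-regular graph we take $d_c>d_v\ge2$, so the rate is at least
$1-d_v/d_c\ge1/(d_v+1)$. The neighborhood of a node or set of nodes is denoted by
$\Nb(\cdot)$.

A uniformly random codeword is sent by BPSK over an AWGN channel with $E_s/N_0=\eta P_T$,
where $P_T$ is the transmit power. Hard decisions are wrong with probability
$p_0=\mathbb Q(\sqrt{2\eta P_T})\le e^{-\eta P_T}$, where $\mathbb Q$ is the standard
Gaussian tail. The error probability averaged over the $n$ code bits must be at most
$P_e=e^{-L}$. Our decoders use hard decisions, while the converses also allow soft ones.

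\subsection{Decoding algorithms}
In a message-passing decoder, the message leaving a node on an edge is a function of the
messages that have just arrived on its other edges and, at a variable node, of the channel
value. These functions and the final decision obey the symmetry conditions
of~\cite[Def.~1]{RU}: negating one input of a check negates its output, and negating all
inputs of a variable negates its output. The functions may depend on the iteration. In
Lemma~\ref{lem:low}, which is needed only at very low rates, they also depend on the edge.

\begin{definition}[Sign decoder]\normalfont
Represent bits by $\pm1$ and let messages lie in $\{-1,0,1\}$. Each variable first sends
its channel value, and then
\begin{equation}\label{eq:sign}
m^{i+1}_{v\to c}=\sgn\sum_{c'\in\Nb(v)\setminus\{c\}}\ \prod_{u\in\Nb(c')\setminus\{v\}}m^i_{u\to c'},
\end{equation}
with $\sgn0=0$. The decision at $v$ is the sign of the same sum taken over all of
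$\Nb(v)$.
\end{definition}
This is the decoder with erasures of~\cite{RU}, with the channel value given weight zero
after the first step. For even $d_v$ no zeros arise, and it is Gallager-B with threshold
$d_v/2$.

\subsection{Implementation and wire power}
We use the Implementation Model and Wire Model of~\cite{GGRG}. Each vertex of $G$ is a
processing node on a square grid with tracks of width $\lambda$, and a node of degree
$x>4$ occupies a square of side $x\lambda$. Each edge is a wire along the tracks. Wires
may cross at right angles but may not overlap or pass over nodes. If their total area is
$\Aw$, then
\[
\Pt=P_T+\Pd,\qquad \Pd=\xi_{\mathrm{wire}}\Aw .
\]
Let $cr(G)$ be the crossing number of $G$. Each wire and each crossing takes area at least
$\lambda^2$, so
\begin{equation}\label{eq:W}
\Aw\ge\tfrac12\lambda^2W(G),\qquad W(G)=cr(G)+|E|\ge n.
\end{equation}
We write $\Pm$ for the infimum of $\Pt$ over transmit powers, codes in the class under
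discussion, layouts, and decoders that meet the target $P_e$.

\section{Preliminary results}\label{sec:prelim}
\subsection{Minimum distance and error probability}
\begin{lemma}\label{lem:pe}
(a) If any decoder meets the target $P_e$, then $7n\ge e^{L/2}$ or
$d\ge L/(4\eta P_T)$.

(b) A decoder that corrects every pattern of at most $t$ errors, $t\ge1$, meets the target
whenever $\eta P_T\ge L/t+\log(en/t)$.
\end{lemma}
\begin{IEEEproof}
Integrating the Gaussian density over $[x,x+1]$ gives $\mathbb Q(x)\ge e^{-x^2}/7$ for
$x\ge0$. A test between two equally likely words at distance $w$ therefore fails with
probability at least
\begin{equation}\label{eq:test}
\mathbb Q(\sqrt{2w\eta P_T})\ge e^{-2w\eta P_T}/7 .
\end{equation}
Pair the codewords by adding a fixed codeword of weight $d$. By~\eqref{eq:test}, the word
error probability is at least $e^{-2d\eta P_T}/7$, and it is at most $nP_e$. Thus
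$L\le2d\eta P_T+\log(7n)$, which gives (a). In (b), failure has probability at most
$\binom nt p_0^t\le(en/t)^te^{-t\eta P_T}$.
\end{IEEEproof}

\subsection{Partitioning graphs with few crossings}
\begin{theorem}[Gazit, Miller~\cite{GM}]\label{thm:GM}
Give the vertices of a planar graph nonnegative weights that sum to $1$, none exceeding
$2/3$. The vertices can be split into two sets, each of weight at most $2/3$, with
$\bO\big((\sum_v\deg(v)^2)^{1/2}\big)$ edges between them.
\end{theorem}

For any graph $H$, put $\Sigma(H)=cr(H)+\sum_v\deg(v)^2$. The next lemma iterates
Theorem~\ref{thm:GM} in the manner of~\cite{PSS,PST}.

\begin{lemma}\label{lem:part}
There is an absolute constant $C_0$ with the following property. If $n$ vertices of $H$
are marked and $s\ge1$ is real, then $V(H)$ can be partitioned into parts with at most $s$
marked vertices each, so that at most $C_0\sqrt{\Sigma(H)n/s}$ edges are cut.
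\end{lemma}
\begin{IEEEproof}
Let $U\subseteq V(H)$ contain $n_U>s$ marked vertices, so $n_U\ge2$. Draw $H[U]$ optimally
and place a new vertex of degree four at each crossing. Give weight $1/n_U$ to marked
vertices and $0$ to all others. Theorem~\ref{thm:GM} splits $U$ into two sets with at most
$2n_U/3$ marked vertices each, cutting $\bO(\sqrt{\Sigma(H[U])})$ edges. Start from $V(H)$
and split until every set has at most $s$ marked vertices.

For each $j\ge0$, the split sets with $(3/2)^js<n_U\le(3/2)^{j+1}s$ are disjoint. Hence
there are at most $(2/3)^jn/s$ of them, and their values of $\Sigma$ sum to at most
$\Sigma(H)$. By Cauchy--Schwarz they account for
$\bO\big((2/3)^{j/2}\sqrt{\Sigma(H)n/s}\big)$ cut edges. Sum over $j$.
\end{IEEEproof}

\subsection{Error correction on random lifts}
A \emph{$q$-lift} has $d_c$ classes of variables and $d_v$ classes of checks, each of size
$q$, with a perfect matching between each variable class and each check class. It is
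$(d_v,d_c)$-regular with $n=qd_c$. In a random lift the matchings are independent and
uniform. We need the standard expansion estimate with explicit dependence on the degrees.

\begin{lemma}\label{lem:exp}
Let $\theta>1$ and $\delta=(3e\,d_c2^{d_v})^{-1/(\theta-1)}$. With probability at least
$1/2$, every set $S$ of at most $\delta q$ variables of a random $q$-lift satisfies
$|\Nb(S)|\ge(d_v-\theta)|S|$.
\end{lemma}
\begin{IEEEproof}
Let $|S|=s$ and expose its $d_vs$ edges one at a time. Given the past, each hits a check
already hit with probability at most $s/q$. So at least $\theta s$ such repeats occur with
probability at most $2^{d_vs}(s/q)^{\theta s}$. There are at most $(eqd_c/s)^s$ choices of
$S$, and
\[
\sum_{1\le s\le\delta q}\big[e\,d_c2^{d_v}(s/q)^{\theta-1}\big]^s\le\sum_{s\ge1}3^{-s}=\tfrac12 .
\]
\end{IEEEproof}

By symmetry, we analyze the sign decoder on the all-$(+1)$ codeword. A message is
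\emph{bad} if it differs from $+1$. Let $B_i$ be the set of variables that send a bad
message at time $i$. Once $B_i$ is empty it stays empty, and all decisions are correct.

\begin{lemma}\label{lem:dec}
(a) Fix $d_c>d_v\ge3$. There is $\alpha>0$ such that, with probability at least $1/2$, a
random $q$-lift has the following property. For arbitrary initial messages with
$|B_0|\le\alpha n$, the sign decoder succeeds in $\bO(\log n)$ iterations.

(b) Let $d_v\ge32$ be even, let $d_v<d_c\le2^{d_v}$, and put $\alpha_0=2^{-97}$. For every
$q$, there is a $q$-lift on which the sign decoder corrects every pattern of at most
$\alpha_0q$ errors in $\bO(\log 2q)$ iterations.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dec}.
\end{IEEEproof}
\begin{proofsketch}
Part (b) is the argument of~\cite{BM} with uniform constants. Linear error correction by
message passing is proved there for $d_v>5$; see~\cite{Vid} for a different kind of
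decoder at small degrees. To cover every $d_v\ge3$ in (a), we match variables to checks,
as is done for linear-programming decoding in~\cite{FMSSW}, and show that a weighted count
of bad messages contracts.
\end{proofsketch}

\section{Analysis of total power in the wire model}\label{sec:wire}
\subsection{Bounds on wiring area}
\subsubsection{Lower bounds}
Recall that $\phi(R)=\frac R{1-R}\log^2\frac2{1-R}$. This function is increasing, and it
is $\Theta(R)$ when $R$ is bounded away from $1$.

\begin{theorem}[Area and distance]\label{thm:area}
Every layout of any Tanner graph of a code with length $n$, rate $R$, and distance
$d\ge3$ satisfies
\begin{align}
\Aw&=\Omega(R^2nd),\label{eq:a1}\\
\Aw&=\Omega\big(\phi(R)^2d^2\big).\label{eq:a2}
\end{align}
If the graph is regular, then also
\begin{equation}\label{eq:a3}
\Aw=\Omega(d^{8/5}).
\end{equation}
The implied constants depend only on $\lambda$.
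\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:area}.
\end{IEEEproof}
\begin{proofsketch}
Splitting the graph into pieces with fewer than $d$ variables cuts at least $k$ edges,
which gives~\eqref{eq:a1}. At high rate we use larger pieces. One of them has too few
checks of its own to distinguish its light error patterns, so the cut edges must do so.
This gives~\eqref{eq:a2}. Finally, a regular graph of low rate has large degrees and hence
many crossings, which gives~\eqref{eq:a3}.
\end{proofsketch}

The same partition gives a bound in terms of girth.

\begin{lemma}\label{lem:girth}
Fix $d_c>d_v\ge3$ and let $\Gamma=(d_v-1)(d_c-1)$. A $(d_v,d_c)$-regular Tanner graph of
girth at least $4N+2$, $N\ge1$, has $n\ge\Gamma^N$ and $\Aw=\Omega(n\Gamma^N/N^2)$.
\end{lemma}
\begin{IEEEproof}
From any variable there are at least $\Gamma^N$ nonbacktracking walks of length $2N$.
Their endpoints are distinct, so $n\ge\Gamma^N$. Apply Lemma~\ref{lem:part} with the
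variables marked and $s=\Gamma^N/2$, and let $X$ be the number of cut edges. A uniformly
random such walk from a uniformly random variable ends outside its initial part with
probability at least $1/2$. Each of its $2N$ edges is uniform in $E$, so
$2NX/|E|\ge1/2$. It follows that $\Sigma(G)=\Omega(n\Gamma^N/N^2)$. For fixed degrees
$\Sigma(G)=\bO(W(G))$, and~\eqref{eq:W} applies.
\end{IEEEproof}

\subsubsection{Upper bounds}
The collinear layout used in~\cite[Lemma~7]{GGRG} works for arbitrary degrees.

\begin{lemma}\label{lem:line}
Every Tanner graph has a layout within a square of side $\bO(|E|)$.
\end{lemma}
\begin{IEEEproof}
Put the nodes in a row. Give a node of degree $x$ a box of side $\bO(x)$, in which its
wires are brought to distinct columns at the top. Above the row, give each edge its own
horizontal track.
\end{IEEEproof}

At low rate the degrees are large and this layout is wasteful. The following codes keep
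almost all their wires inside small blocks.

\begin{lemma}\label{lem:low}
Let $h=32$, let $\ell>4h$ satisfy $\ell\equiv1\pmod4$, and let $q\ge2h$ be even. There is
an $(h\ell,h\ell+1)$-regular code of length $q(h\ell+1)$ with a layout of area
$\bO(q\ell^4+q^2)$. It has a message-passing decoder with a bounded message alphabet that
corrects every pattern of at most $\alpha_1q\ell$ errors in $\bO(\log q)$ iterations. Here
$\alpha_1>0$ is an absolute constant.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:low}.
\end{IEEEproof}
\begin{proofsketch}
We take $q$ complete bipartite graphs, pair them, and move a small fraction of the edges.
Each pair then carries an inner code of constant dimension and distance $\Omega(\ell)$. A
constant number of edges per pair enforce an outer expander code.
\end{proofsketch}

\subsection{Total power minimization}
\subsubsection{Fixed degrees}
Let $P_{\mathrm{BP}}$ be the sum-product threshold of the degree pair, that is, the
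infimum of the transmit powers at which density evolution~\cite{RU} drives the error
probability to zero.

\begin{theorem}\label{thm:fixed}
For $(d_v,d_c)$-regular LDPC codes with fixed degrees,
\[
\Pm=\begin{cases}\Theta(L^{2/3}),&d_v\ge3,\\ \Theta(L/\log L),&d_v=2.\end{cases}
\]
If $d_v\ge3$ and $P_0>P_{\mathrm{BP}}$ is fixed, then the least decoding power at transmit
power $P_T$ is
\begin{equation}\label{eq:trade}
\Theta\big(1+(L/P_T)^2\big),
\end{equation}
uniformly over $P_T\ge P_0$. All lower bounds hold for every decoding rule, and the lower
bound in~\eqref{eq:trade} holds for every fixed $P_0>0$.
\end{theorem}
\begin{IEEEproof}
Let $d_v\ge3$. Since $n\ge d$, we have $\Pd=\Omega(d^2)$, by~\eqref{eq:a1} if $d\ge3$ and
by~\eqref{eq:W} otherwise. Lemma~\ref{lem:pe}(a) and~\eqref{eq:W} now give
\[
\Pd=\Omega\big(1+\min\{e^{L/2},(L/P_T)^2\}\big).
\]
This implies the lower bound in~\eqref{eq:trade}. Since $P_T+(L/P_T)^2\ge L^{2/3}$, it
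also gives $\Pt=\Omega(L^{2/3})$.

For the upper bounds, take a lift from Lemma~\ref{lem:dec}(a) with $n\ge2/\alpha$. It
corrects $t=\lfloor\alpha n\rfloor\ge\alpha n/2$ errors, and $\Pd=\bO(n^2)$ by
Lemma~\ref{lem:line}. If $\eta P_T\ge2\log(2e/\alpha)$, then $n=\bO(1+L/P_T)$ suffices by
Lemma~\ref{lem:pe}(b). Taking $P_T=L^{2/3}$ gives $\Pm=\bO(L^{2/3})$.

Suppose instead that $P_T\ge P_0$ and $\eta P_T<2\log(2e/\alpha)$. Run $T$ sum-product
iterations, and start the sign decoder from the signs of the resulting messages. On a
tree, such a sign is bad with probability at most twice the error probability of the
optimal test, which does not increase with $P_T$. So a constant $T$, depending on $P_0$,
makes this probability at most $\alpha/(4d_v)$. A random lift has $\bO(1)$ cycles of each
fixed length in expectation. For large $n$ we may therefore also require that at most
$\alpha n/4$ variables have a cycle within distance $2T$. Then
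$\mathbb E|B_0|\le\alpha n/2$. Each channel value affects $|B_0|$ by a bounded amount, so
the bounded-differences inequality gives $\Pr(|B_0|>\alpha n)\le e^{-\Omega(n)}$. Thus
$n=\bO(L)$ suffices, which completes~\eqref{eq:trade}.

Now let $d_v=2$. The variables are the edges of a $d_c$-regular multigraph, and every
cycle is a codeword, so $d=\bO(\log n)$. Lemma~\ref{lem:pe}(a) and $n=\bO(\Pt)$ give
$\Pt=\Omega(L/\log L)$. Conversely, there are $d_c$-regular graphs of girth at least
$2N+1$ with $e^{\bO(N)}$ vertices~\cite{ES}. On their Tanner graphs, $N$ min-sum
iterations return at each variable its value in a nearest word that satisfies the checks
of the surrounding tree of depth $2N$. Any such word that is nonzero at the root has
weight at least $2N+1$, so $N$ errors are corrected. Choose $N=\Theta(\log L)$ with
$n\le L^{1/4}$, and apply Lemmas~\ref{lem:pe}(b) and~\ref{lem:line}. This is the only one
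of our decoders whose message alphabet grows with $L$.
\end{IEEEproof}

\subsubsection{All degrees and rates}
\begin{theorem}[Total power capacity]\label{thm:main}
Allow uncoded transmission and all regular-LDPC codes, of any degrees, with rate at least
$R$. Then, uniformly over $0\le R<1$,
\[
\Pm=\Theta\Big(\min\Big\{L,\ L^{8/13}+\big(\phi(R)L\big)^{2/3}\Big\}\Big).
\]
The lower bound holds for every decoding rule. With the term $L^{8/13}$ removed, it holds
for all Tanner graphs of all binary linear codes of rate at least $R$.
\end{theorem}
\begin{IEEEproof}
\emph{Lower bound.} Uncoded transmission needs power $\Theta(L)$ by~\eqref{eq:test} and
the bound on $p_0$. For a code, Lemma~\ref{lem:pe}(a) and~\eqref{eq:W} give
$\Pt=\Omega(L)$ if $7n\ge e^{L/2}$ or $d\le2$. Otherwise $d\ge3$ and
$d\ge L/(4\eta\Pt)$. Then~\eqref{eq:a2} gives $\Pt^3=\Omega(\phi(R)^2L^2)$. For a regular
code, \eqref{eq:a3} also gives $\Pt^{13/5}=\Omega(L^{8/5})$.

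\emph{Upper bound.} Put $R'=\max\{R,L^{-1/13}\}$ and $P=(\phi(R')L)^{2/3}$. Then
$P=\Theta\big(L^{8/13}+(\phi(R)L)^{2/3}\big)$. If $P>L$, use uncoded transmission.
Otherwise $\phi(R')\le\sqrt L$, and we construct a code of rate at least $R'$ with total
power $\bO(P)$.

Suppose $R'>10^{-4}$. With $\epsilon=1-R'$, take
\[
d_v=32\Big\lceil\log\frac2\epsilon\Big\rceil,\quad
d_c=\Big\lceil\frac{d_v}\epsilon\Big\rceil,\quad
t=\big\lceil(L/\phi(R')^2)^{1/3}\big\rceil,\quad q=\lceil t/\alpha_0\rceil .
\]
Here $d_v<d_c\le d_ve^{d_v/32}\le2^{d_v}$, so Lemma~\ref{lem:dec}(b) gives a code that
corrects $t$ errors. Its rate is at least $R'$. It has
$qd_vd_c=\bO(t\phi(R'))=\bO(\sqrt P)$ edges, so $\Pd=\bO(P)$ by Lemma~\ref{lem:line}. By
Lemma~\ref{lem:pe}(b), transmit power $\bO(L/t+\log L)=\bO(P)$ suffices.

Suppose $R'\le10^{-4}$. Apply Lemma~\ref{lem:low} with the largest admissible $\ell$ such
that $h\ell+1\le1/R'$, and with an even $q=\Theta((R'L)^{1/3})$. The rate is at least
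$R'$, and $\ell=\Theta(1/R')$. Since $R'L\ge(R')^{-12}$, we have $\ell^4=\bO(q)$, so
$\Pd=\bO(q^2)=\bO(P)$. By Lemma~\ref{lem:pe}(b), transmit power
$\bO(1+L/(q\ell))=\bO(P)$ suffices.
\end{IEEEproof}

Theorem~\ref{thm:main} answers the capacity question as follows. There are constants
$c,C>0$ such that a budget $P<cL^{8/13}$ supports no regular code. For
$CL^{8/13}\le P\le cL$, put $x=P^{3/2}/L$. The supremum $R^*$ of the attainable rates
satisfies $\phi(R^*)=\Theta(x)$, so
\[
R^*=\Theta(x)\quad(x\le1),\qquad
1-R^*=\Theta\Big(\frac{\log^2(2x)}x\Big)\quad(x\ge1).
\]
The theorem also shows that irregular Tanner graphs save at most a constant factor in
power when $R\ge L^{-1/13}$.

\subsubsection{Independent iterations}
\begin{theorem}\label{thm:indep}
Fix $d_c>d_v\ge3$. Suppose a message-passing decoder performs at most
$\lfloor(g-2)/4\rfloor$ iterations on a $(d_v,d_c)$-regular graph of girth $g$. Then
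$\Pt=\Omega(L^y)$ for each fixed $y<\frac{2+2\rho}{3+2\rho}$. This fraction exceeds $4/5$.
\end{theorem}
\begin{IEEEproof}
After $N$ iterations, the decision at a variable depends on a tree of depth $2N$. Select
the root and, recursively, one child of each check below a selected variable. The selected
set meets every check of the tree an even number of times, and has size
$1+d_v\sum_{j<N}(d_v-1)^j\le3(d_v-1)^N$. By symmetry, negating the channel values on this
set negates the decision. The decision is thus a test between two words at that distance,
with equal error probabilities. By~\eqref{eq:test}, $L=\bO(P_T(d_v-1)^N)$.

Since $\Gamma=(d_v-1)^{1+\rho}$, Lemma~\ref{lem:girth} gives
$\Pd=\Omega((d_v-1)^{\mu N})$ for each fixed $0<\mu<2+2\rho$. For $N=0$ this follows
from~\eqref{eq:W}. Hence $L=\bO(\Pt^{1+1/\mu})$. The last assertion holds because
$\rho>1$.
\end{IEEEproof}

\subsection{Comparison with earlier bounds}
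The exponent $(1+\rho)/(3+\rho)$ of~\cite[Theorem~3]{GGRG} is below $2/3$ exactly when
$d_c-1<(d_v-1)^3$. In that range Theorem~\ref{thm:fixed} raises it to the optimal value.
When $d_c-1>(d_v-1)^3$, for instance at $(3,10)$, the earlier exponent exceeds what the
sign decoder attains, so that theorem does not hold as stated.

The discrepancy comes from~\cite[Lemma~2]{GGRG}. That lemma claims
$n=\Omega((L/P_T)^{(1+\rho)/2})$ for all message-passing decoders, whereas
$n=\bO(1+L/P_T)$ suffices. Its proof uses a bound in terms of AWGN pseudoweight. The bound
is valid for linear-programming decoding of unquantized channel outputs, but it does not
transfer to other decoders. Feldman, Koetter, and Vontobel~\cite{FKV} showed that
quantizing the outputs already circumvents it. None of our proofs uses that lemma.

For independent iterations, Theorem~\ref{thm:indep} improves the exponents $2/3$ and
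$31/40$ of~\cite[Theorem~5]{GGRG}, and it is not restricted to Gallager-B.

\section{Conclusions and discussions}\label{sec:conc}
In the Wire Model, the order of the minimum total power is governed by the cost of laying
out a given minimum distance. At constant rate this cost is quadratic, and a decoder with
at most three message values attains the resulting bound for every $d_v\ge3$. An
order-optimal design has blocklength $\Theta(L^{1/3})$, runs $\bO(\log L)$ iterations, and
spends $\Theta(L^{2/3})$ on each of transmission and decoding.

We have not determined the leading constants, nor the exact exponent under independent
iterations. For fixed degrees and a fixed transmit power at or below the sum-product
threshold, we have proved only the lower bound $\Omega(L^2)$.

\appendices
\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}
\emph{Part (a).} The sum in~\eqref{eq:sign} has at least two terms. If its sign is $-1$,
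then one term is $-1$ and another is bad. If its sign is $0$, then one term is $-1$ or two
terms are bad. Assign weights $w(1)=0$, $w(0)=2$, and $w(-1)=3$. The terms have total
weight at least $5$ in the first case and at least $3$ in the second. Also
$w(xy)\le w(x)+w(y)$. Therefore
\begin{equation}\label{eq:contract}
w(m^{i+1}_{v\to c})\le\frac23\sum_{c'\in\Nb(v)\setminus\{c\}}\ \sum_{u\in\Nb(c')\setminus\{v\}}w(m^i_{u\to c'}).
\end{equation}

Put $K=d_vd_c$. Let $r\ge2$ and $\beta>0$ be constants to be chosen, and suppose the lift
satisfies Lemma~\ref{lem:exp} with $\theta=1+\beta$. Set $\alpha=\delta/(d_cK^r)$. Let $S$
be the set of variables within distance $2r$ of $B_0$, so that
$|S|\le K^r|B_0|\le\delta q$. Up to time $r$, only variables in $S$ send or receive bad
messages.

Make $d_v-1$ copies of each variable in $S$. By expansion, any $j$ copies have at least
$j-\beta|S|$ neighboring checks. By the deficiency form of Hall's theorem, all but at most
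$\beta|S|$ copies can be matched to distinct checks. Call a variable an \emph{owner} if
all its copies are matched, and say that it owns those $d_v-1$ checks. At most $\beta|S|$
variables of $S$ are not owners.

Let $\Phi_i$ be the sum of $w(m^i_{u\to c})$ over all edges $uc$ for which $u$ does not
own $c$. An owner has exactly one such edge, and its message there is computed from the
checks it owns. No check has two owners. Summing~\eqref{eq:contract} over the owners gives
$\Phi_{i+1}\le\frac23\Phi_i+3d_v\beta|S|$ for $i<r$. Hence
\[
\Phi_i\le3d_v(2/3)^i|B_0|+9d_v\beta|S|\qquad(i\le r).
\]

Let $B_i'$ be the set of variables that receive at least two bad check messages computed
from time $i-1$. An owner in $B_i'$ receives one of them from a check it owns. That check
has received a bad message counted in $\Phi_{i-1}$. So
$|B_i'|\le\beta|S|+\Phi_{i-1}$ for $1\le i\le r$.

A variable in $B_r\setminus B_r'$ has received $-1$. It therefore shares a check with a
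variable that sent $-1$ at time $r-1$, and the latter lies in $B'_{r-1}$. Consequently
\[
|B_r|\le|B_r'|+K|B_{r-1}'|\le C_1\big((2/3)^r+\beta K^r\big)|B_0|,
\]
where $C_1$ depends only on the degrees. Choose $r$, and then $\beta$, so that the right
side is at most $|B_0|/2$. The initial messages were arbitrary, so the argument can be
repeated every $r$ iterations.

\emph{Part (b).} Apply Lemma~\ref{lem:exp} with $\theta=d_v/16$. Since
$\theta-1\ge d_v/32$ and $3e\,d_c2^{d_v}\le2^{3d_v}$, we have $\delta\ge2\alpha_0$. We
show that $0<|B_i|\le\alpha_0q$ implies $|B_{i+1}|<|B_i|/2$.

If not, choose $B\subseteq B_{i+1}$ of size $\lceil|B_i|/2\rceil$ and put $S=B\cup B_i$.
Then $|S|\le\delta q$ and $|S|\le3|B|$. All messages are $\pm1$, so each variable in $B$
has at least $d_v/2$ checks with another neighbor in $S$. But the number of edges from $S$
to checks with at least two neighbors in $S$ is at most
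\[
2\big(d_v|S|-|\Nb(S)|\big)\le d_v|S|/8<d_v|B|/2,
\]
a contradiction.\hfill\IEEEQEDopen

\section{Proof of Theorem~\ref{thm:area}}\label{app:area}
By~\eqref{eq:W}, it is enough to bound $W=W(G)$.

\subsection{The bound~\eqref{eq:a1}}
Take an optimal drawing of $G$. Replace each vertex of degree $x$ by a path of $x$
vertices, one on each incident edge, in their cyclic order. This adds no crossings. The
new graph $H$ has $2|E|$ vertices of degree at most three, so $\Sigma(H)\le18W$. Mark one
vertex on the path of each variable. Apply Lemma~\ref{lem:part} with $s=d-1$, and let $X$
be the number of cut edges. We claim that $X\ge k$.

Each codeword $y$ labels the edges of $H$ linearly over $\mathbb F_2$, as follows. The
original edges at a variable $v$, and the edges of its path, get the label $y_v$. The
$j$th edge on the path of a check gets the sum of the labels of the first $j$ original
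edges at that check. If $X<k$, some nonzero codeword $y$ gives label zero to every cut
edge.

For each variable in the support of $y$, its path and both ends of all its original edges
then lie in a single part. Choose a part $U$ that contains such a variable. Let $y'$ agree
with $y$ on the variables marked in $U$ and vanish elsewhere. The cut edges divide the
path of each check into subpaths, each lying in one part. On each subpath, the labels of
the original edges sum to zero. The value of the check on $y'$ is the sum of these sums
over the subpaths in $U$, so it is zero. Thus $y'$ is a nonzero codeword of weight at most
$d-1$, which is impossible.

Hence $k^2\le18C_0^2Wn/(d-1)$, which is~\eqref{eq:a1}.

\subsection{The bound~\eqref{eq:a2}}
Put $\epsilon=1-R$ and $\Lambda=\log(1/\epsilon)$. If $\Lambda<96$, then
$\phi(R)=\bO(R)$, and~\eqref{eq:a2} follows from~\eqref{eq:a1} and $n\ge d$. Assume
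$\Lambda\ge96$. Deleting redundant checks does not increase $W$, so we may assume there
are exactly $m=\epsilon n$ checks.

Let $t=\lfloor(d-1)/2\rfloor\ge d/4$. Distinct sets of $t$ variables have distinct
syndromes. The Singleton bound gives $m\ge t$, so $n/t\ge1/\epsilon$. Therefore
$2^m\ge\binom nt\ge\epsilon^{-t}$, and
\begin{equation}\label{eq:ham}
m\ge t\Lambda .
\end{equation}

\emph{Step 1: $cr(G)\ge|E|^2/(216m)$.} We use the sampling proof of the crossing lemma.
Keep all checks, and keep each variable independently with probability $p$. In an optimal
drawing adjacent edges do not cross, so $p^2cr(G)$ crossings survive in expectation.

A planar bipartite graph has at most twice as many edges as vertices. If $|E|\ge3n$, then
deleting one edge per crossing shows that
\[
p^2cr(G)\ge p|E|-2pn-2m\ge p|E|/3-2m .
\]
Taking $p=12m/|E|$ gives $cr(G)\ge|E|^2/(72m)$.

Now let $|E|<3n$. Since $d\ge3$, the variables have distinct nonempty neighborhoods.
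Consider a planar graph obtained from $G$ by deleting variables. It has at most $m$
variables of degree one. It has at most $3m$ of degree two, since these form a simple
planar graph on the checks. It has at most $2m$ of larger degree, by the bipartite edge
bound. Deleting one variable per crossing therefore gives $p^2cr(G)\ge pn-6m$. Taking
$p=12m/n$ gives $cr(G)\ge n^2/(24m)\ge|E|^2/(216m)$.

\emph{Step 2: reducing the degrees.} Delete all variables of degree greater than $2|E|/n$,
leaving $n'\ge n/2$ variables. Split each check into as few checks of degree at most
$\lceil|E|/m\rceil$ as possible, grouping edges that are consecutive in the drawing. This
adds no crossings, and the resulting graph $G'$ has at most $2m$ checks. Its syndromes
determine the original ones, so distinct sets of $t$ variables still have distinct
syndromes. By Step~1,
\begin{equation}\label{eq:sig}
\Sigma(G')\le cr(G)+4|E|^2/m=\bO(W).
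\end{equation}

\emph{Step 3: choosing a part.} Set
\[
s=\frac{t\Lambda}{48\epsilon},\qquad \kappa=C_0\sqrt{\frac{\Sigma(G')}{n's}} .
\]
By~\eqref{eq:ham}, $n'\ge s\ge1$. Apply Lemma~\ref{lem:part} to $G'$ with the variables
marked. At most $\kappa n'$ edges are cut. Merge parts greedily until each contains
between $s$ and $3s$ variables.

Let part $i$ have $n_i$ variables, $m_i$ checks, and $x_i$ cut edges at its variables.
Since $\sum m_i\le4\epsilon n'$ and $\sum x_i\le\kappa n'$, some part satisfies
$m_i/(4\epsilon)+x_i/\kappa\le2n_i$. For that part,
\[
m_i\le24\epsilon s=t\Lambda/2,\qquad x_i\le2\kappa n_i .
\]
At least half of its variables meet at most $4\kappa$ cut edges each. Call this set $U$.
Then $|U|/t\ge\Lambda/(96\epsilon)\ge1/\epsilon$.

\emph{Step 4: counting syndromes.} The set $U$ has at least $e^{t\Lambda}$ subsets of size
$t$. Their syndromes are distinct, and each has at most $4\kappa t$ ones outside the
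chosen part. Hence
\begin{equation}\label{eq:count}
e^{t\Lambda}\le2^{t\Lambda/2}\sum_{j\le4\kappa t}\binom{2m}j .
\end{equation}
For an integer $M\ge1$ and a real $w>0$,
\[
\log\sum_{j\le w}\binom Mj\le3M^{1/3}w^{2/3}.
\]
This is clear for $w\ge M$. For $w<M$, the sum is at most $(eM/w)^w$, and
$1+\log z\le3z^{1/3}$. So~\eqref{eq:count} gives
$t\Lambda/2\le3(2m)^{1/3}(4\kappa t)^{2/3}$, that is, $\kappa^2m\ge t\Lambda^3/6912$.
Finally,
\[
C_0^2\Sigma(G')=\kappa^2n's\ge\kappa^2\cdot\frac m{2\epsilon}\cdot\frac{t\Lambda}{48\epsilon}
=\Omega\Big(\frac{t^2\Lambda^4}{\epsilon^2}\Big).
\]
Together with~\eqref{eq:sig}, this proves~\eqref{eq:a2}.

\subsection{The bound~\eqref{eq:a3}}
The crossing lemma~\cite{ACNS} states that $cr(G)=\Omega(|E|^3/|V|^2)$ whenever
$|E|\ge4|V|$. Here $|E|=nd_v$ and $|V|\le2n$, so $W=\Omega(nd_v^3)$ for $d_v\ge8$. For
$d_v<8$ the same bound follows from $W\ge n$. Thus $W=\Omega(d\,d_v^3)$. Since
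$R\ge1/(d_v+1)$, \eqref{eq:a1} gives $W=\Omega(d^2/d_v^2)$. Multiplying the square of the
first bound by the cube of the second gives $W^5=\Omega(d^8)$.\hfill\IEEEQEDopen

\section{Proof of Lemma~\ref{lem:low}}\label{app:low}
The code is a concatenation in the sense of Forney~\cite{Forney}. We must give it a
regular Tanner graph, a small layout, and a message-passing decoder.

\subsection{The graph}
Let the \emph{outer graph} be an $(h,h+1)$-regular $q$-lift from Lemma~\ref{lem:dec}(b).
Let $\mathcal A$ be one of its variable classes, and let $\mathcal U$ be the other $hq$
variables. Each of the $hq$ outer checks has one neighbor in $\mathcal A$ and $h$ in
$\mathcal U$.

Call $u\in\mathcal U$ and an outer check \emph{compatible} if $u$ has no common neighbor
with that check's neighbor in $\mathcal A$. Each $u$ and each check is in at most
$h^2\le hq/2$ incompatible pairs. By Hall's theorem, there is a bijection $\gamma$ from
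$\mathcal U$ to the outer checks that uses only compatible pairs. Let $a(u)$ be the
neighbor of $\gamma(u)$ in $\mathcal A$. Each $a\in\mathcal A$ equals $a(u)$ for exactly
$h$ values of $u$. Divide $\mathcal A$ into pairs $\{a,\bar a\}$.

The new graph has a variable $x_a$ for each $a\in\mathcal A$. It also has a variable
$z_{u,i}$ and a check $c_{u,i}$ for each $u\in\mathcal U$ and $1\le i\le\ell$. Put $x_a$
in \emph{group} $a$. Put $z_{u,i}$ and $c_{u,i}$ in group $a(u)$ for odd $i$, and in group
$\overline{a(u)}$ for even $i$. Each group has $h\ell$ checks and $h\ell+1$ variables. Two
paired groups form a \emph{block}. The $h$ variables $z_{u,1},z_{u,5},\dots,z_{u,4h-3}$
are the \emph{ports} of $u$.

Start with the complete bipartite graph on each group. For each $u$, make three changes.
\begin{enumerate}
\item For $i<\ell$, replace the edge $c_{u,i}z_{u,i}$ by $c_{u,i}z_{u,i+1}$.
\item Delete the $h$ edges from $c_{u,\ell}$ to $z_{u,5},z_{u,9},\dots,z_{u,4h-3}$ and
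$z_{u,\ell}$.
\item Join the ports of $u$, one each, to the $h$ checks $c_{u',\ell}$ for which
$\gamma(u')$ is an outer neighbor of $u$.
\end{enumerate}
Every node loses as many edges as it gains. Each added edge joins different groups; in
the third change this is because compatibility gives $a(u')\ne a(u)$. No edge is added
twice. So the graph is simple and $(h\ell,h\ell+1)$-regular.

\subsection{The code}
Identify variables with their values in $\mathbb F_2$, and let $\sigma_a$ be the sum of
the variables in group $a$. Call $c_{u,i}$ an \emph{inner} check if $i<\ell$. It requires
\[
z_{u,i}+z_{u,i+1}=\begin{cases}\sigma_{a(u)},&i\text{ odd},\\
\sigma_{\overline{a(u)}},&i\text{ even}.\end{cases}
\]
Thus the inner checks force $z_{u,i+4}=z_{u,i}$. Their solutions on a block are
parametrized linearly and bijectively by $2h+2$ bits: $\sigma_a$, $\sigma_{\bar a}$, and
the $2h$ values $z_{u,1}$. Indeed, these bits determine all the $z_{u,i}$, and then $x_a$
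and $x_{\bar a}$. If the bits are not all zero, some sequence $(z_{u,i})_i$ is nonzero and
has period dividing four. So this \emph{inner code} has distance at least $(\ell-1)/4$.

To a word satisfying all inner checks, associate the \emph{outer word} with value
$\sigma_a$ at $a\in\mathcal A$ and $z_{u,1}$ at $u\in\mathcal U$. The $h$ variables
deleted from $c_{u',\ell}$ are equal, and $h$ is even. Hence the value of this check is
\[
\sigma_{a(u')}+\sum_{u\in\mathcal U\cap\Nb(\gamma(u'))}z_{u,1},
\]
which is the value of the outer check $\gamma(u')$ on the outer word.

\subsection{The layout}
Each block has $\bO(\ell^2)$ internal edges and at most $4h^2$ edges to other blocks. By
Lemma~\ref{lem:line}, it fits in a square of side $\bO(\ell^2)$. With a margin of constant
width, we can make the external wires leave at the top if they start at a variable, and at
the right if they start at a check.

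Arrange the $q/2$ squares in an array with $\bO(\sqrt q)$ rows and columns. Leave a
channel above each row and to the right of each column. Route an external wire along a
private track in the channel above its variable's row. Continue along a private track in
the channel to the right of its check's column. Each channel needs $\bO(\sqrt q)$ tracks.
The whole layout has side $\bO(\sqrt q\,(\ell^2+\sqrt q))$, and hence area
$\bO(q\ell^4+q^2)$.

\subsection{The decoder}
Let $\mathbf e$ be the error pattern. In each block, find a lightest pattern
$\hat{\mathbf e}$ with the same inner syndrome as $\mathbf e$. Then
$\mathbf e+\hat{\mathbf e}$ satisfies all inner checks; let $\mathbf f$ be its outer word.
A block where $\hat{\mathbf e}\ne\mathbf e$ contains at least $(\ell-1)/8$ errors. So
\[
|\mathbf f|\le\frac{8(2h+2)}{\ell-1}|\mathbf e|\le\alpha_0q
\]
whenever $|\mathbf e|\le\alpha_1q\ell$, for a small absolute constant $\alpha_1$.

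The outer syndrome of $\mathbf f$ consists of the values of the checks $c_{u,\ell}$ on
$\mathbf e+\hat{\mathbf e}$. It is known once the blocks exchange the values of
$\hat{\mathbf e}$ at the ports. Run the outer sign decoder with all initial messages $+1$,
letting each check negate its outputs if its syndrome bit is $1$. This is the run on the
received word $\mathbf f$, with the messages at each outer variable $v$ multiplied by
$(-1)^{f_v}$. By Lemma~\ref{lem:dec}(b), it returns $\mathbf f$ in $\bO(\log q)$
iterations. Each block then recovers $\mathbf e$ from $\hat{\mathbf e}$ and $\mathbf f$.

It remains to carry this out by message passing. Let each message consist of a sign and a
tag of bounded length, with negation acting only on the sign. A variable always sends its
channel value as the sign, and a check sends the product of its other incoming signs. In
every iteration, each variable thus learns the syndrome bits of its checks. Tags will
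depend only on these bits and on other tags, so the symmetry conditions hold.

In the block $\{a,\bar a\}$, let $x_a$ do all the computing. It simulates the outer
variables $a,\bar a$, and also $u$ and $\gamma(u)$ for each $u$ of the block. For each
such $u$, dropping the index $u$, the block contains the path
\[
z_2,c_1,z_3,c_2,\dots,z_\ell,c_{\ell-1}
\]
and the edges $z_1c_3$ and $c_\ell z_{\ell-2}$. These form a tree of maximum degree three.
Every second check on the path is adjacent to $x_a$. Also, $x_{\bar a}$ is adjacent to the
remaining checks. So each node of the block other than $x_a$ has two simple paths of
bounded length that reach $x_a$ on different edges. Each edge lies on a bounded number of
these paths.

In every iteration, forward each syndrome bit in the tags along its two paths. After a
bounded delay, each of these bits is always present on two edges at $x_a$. It can then be
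used for the outgoing message on any edge, since one copy arrives on a different edge.

Besides the syndrome, $x_a$ needs to hold only a bounded number of bits: the port values
from other blocks, the current outer messages, and its part of $\mathbf f$. It holds a bit
by sending it both ways around a cycle of length four or six. Its group contains such
cycles through $x_a$ that avoid any given edge. The bit returns on two different edges
after two or three iterations. Repeating this gives any delay of at least two.

The computing nodes of different blocks exchange bits along the paths above and the edges
added in the third change. Each outer iteration therefore takes a bounded number of
iterations. At the end, $x_a$ sends each variable its bit of $\mathbf e$, timed to arrive
in the last iteration, and the variable corrects its channel value. Every edge carries a
bounded number of bits in each iteration.\hfill\IEEEQEDopen

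\begin{thebibliography}{99}
\bibitem{GGRG} K. Ganesan, P. Grover, J. Rabaey, and A. Goldsmith, ``On the total power
capacity of regular-LDPC codes with iterative message-passing decoders,'' \emph{IEEE J.
Sel. Areas Commun.}, vol.~34, 2016; arXiv:1504.01019.
\bibitem{EGP} A. El Gamal, J. Greene, and K. Pang, ``VLSI complexity of coding,'' in
\emph{Proc. MIT Conf. Advanced Research in VLSI}, 1984.
\bibitem{GGS} P. Grover, A. Goldsmith, and A. Sahai, ``Fundamental limits on the power
consumption of encoding and decoding,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{BKtrade} C. G. Blake and F. R. Kschischang, ``Energy, latency, and reliability
tradeoffs in coding circuits,'' arXiv:1602.04026, 2016.
\bibitem{Blake} C. Blake, ``Energy-time optimal decoding using expander-graph LDPC codes
and mesh network architecture,'' arXiv:2611.07336, 2026.
\bibitem{BKldpc} C. Blake and F. R. Kschischang, ``On the energy complexity of LDPC
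decoder circuits,'' arXiv:1502.07999, 2015.
\bibitem{BPT} S. Bravyi, D. Poulin, and B. Terhal, ``Tradeoffs for reliable quantum
information storage in 2D systems,'' \emph{Phys. Rev. Lett.}, vol.~104, 2010;
arXiv:0909.5200.
\bibitem{Baspin} N. Baspin, ``On combinatorial structures in linear codes,''
arXiv:2309.16411, 2023.
\bibitem{PST} J. Pach, J. Spencer, and G. T\'oth, ``New bounds on crossing numbers,''
\emph{Discrete Comput. Geom.}, vol.~24, 2000.
\bibitem{SS} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf.
Theory}, vol.~42, 1996.
\bibitem{BM} D. Burshtein and G. Miller, ``Expander graph arguments for message-passing
algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.
\bibitem{RU} T. J. Richardson and R. L. Urbanke, ``The capacity of low-density
parity-check codes under message-passing decoding,'' \emph{IEEE Trans. Inf. Theory},
vol.~47, 2001.
\bibitem{GM} H. Gazit and G. L. Miller, ``Planar separators and the Euclidean norm,'' in
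\emph{Algorithms (SIGAL)}, Lecture Notes in Computer Science, vol.~450, 1990.
\bibitem{PSS} J. Pach, F. Shahrokhi, and M. Szegedy, ``Applications of the crossing
number,'' \emph{Algorithmica}, vol.~16, 1996.
\bibitem{Vid} M. Viderman, ``Linear-time decoding of regular expander codes,'' \emph{ACM
Trans. Comput. Theory}, vol.~5, 2013.
\bibitem{FMSSW} J. Feldman, T. Malkin, R. A. Servedio, C. Stein, and M. J. Wainwright,
``LP decoding corrects a constant fraction of errors,'' \emph{IEEE Trans. Inf. Theory},
vol.~53, 2007.
\bibitem{ES} P. Erd\H{o}s and H. Sachs, ``Regul\"are Graphen gegebener Taillenweite mit
minimaler Knotenzahl,'' \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg}, vol.~12,
1963.
\bibitem{FKV} J. Feldman, R. Koetter, and P. O. Vontobel, ``The benefit of thresholding in
LP decoding of LDPC codes,'' in \emph{Proc. IEEE ISIT}, 2005; arXiv:cs/0508014.
\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. M. Newborn, and E. Szemer\'edi, ``Crossing-free
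subgraphs,'' \emph{Ann. Discrete Math.}, vol.~12, 1982.
\bibitem{Forney} G. D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.
\end{thebibliography}
\end{document}
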